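\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Pone}{\mathbb P^1}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GL}{\operatorname{GL}^+_2(\R)}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cY}{\mathcal Y}
\newcommand{\OR}{\Omega\mathcal R}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Isoperiodic Prym forms: unramified double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

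\begin{document}

\begin{abstract}
We determine the connected components of every fiber of the period map on the space of homologically marked Prym forms, the anti-invariant holomorphic one-forms on unramified double covers of curves of genus $g$. A fiber is connected, except when $g\geq5$ and its forms are pulled back from an elliptic curve by maps of degree two. As a consequence we classify the leaf closures of the isoperiodic foliation and prove that it is ergodic on each of them.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
A deformation of a holomorphic one-form is isoperiodic if the cohomology class of the form stays constant. Such deformations foliate the Hodge bundle over the moduli space of curves, its strata, and more generally every affine invariant manifold. The basic topological question is whether the periods determine the leaf. When they do, the dynamics of the foliation reduces to a linear action of an arithmetic group.

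For the whole Hodge bundle, McMullen \cite{McM} answered this question in genus two and three, and Calsamiglia, Deroin and Francaviglia \cite{CDF} in higher genus. With the work of Kapovich \cite{Kap}, this classifies the leaf closures. Ergodicity was proved independently by Hamenst\"adt \cite{Ham}. Forms with simple poles are treated in \cite{CD,ACD}.

The introduction of \cite{CDF} poses the problem of finding the components of the isoperiodic sets in the other affine invariant manifolds. For connected strata, Winsor proved connectedness for generic periods \cite{W1} and classified the leaf closures outside a proper subvariety \cite{W3}. Chaika and Weiss \cite{CW} studied the ergodicity of the real Rel flows on strata. Ygouf \cite{Ygo} showed that in rank one, a case which includes the Prym eigenform loci, the leaves are all closed or all dense in the area levels.

We solve the problem for the Prym loci of unramified double covers, in every genus and for every period. These loci have rank $g-1$, where $g$ is the genus of the base curve. Their generic part is the stratum $\cQ(2,\dots,2)$ of quadratic differentials which are not squares. The answer differs from the one for curves of genus $g-1$ in one respect. The periods of degree two, whose fibers are disconnected for curves of genus at least five \cite{CDF}, always have connected fibers here. Ramified double covers are not considered.

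\subsection{Statement of results}
Fix $g\geq2$ and put $h=g-1$. A \emph{Prym form of genus $g$} is a triple $(X,\sigma,\omega)$, where $X$ is a smooth connected curve, $\sigma$ is an involution without fixed points such that $X/\sigma$ has genus $g$, and $\omega\neq0$ is a holomorphic one-form with $\sigma^*\omega=-\omega$. Prym forms have a moduli space $\OR_g$, a complex orbifold of dimension $4g-4$.

The group $H_1(X,\Z)$ has a symplectic basis made of two invariant classes $a_0,b_0$ and of classes $a_i,b_i,\sigma a_i,\sigma b_i$ with $1\leq i\leq h$ (see \cite[Chapter 12]{BL}). Hence
\[
H^-(X):=\ker(1+\sigma)=(1-\sigma)H_1(X,\Z)
\]
has rank $2h$, and one half of the intersection form is unimodular on it. Let $H=\Z^{2h}$, with its standard symplectic form $\langle\cdot,\cdot\rangle$.

\begin{definition}
A \emph{marking} of a Prym form is a symplectic isomorphism $m:H\to H^-(X)$. The \emph{period} of a marked Prym form is the homomorphism
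\[
p:H\to\C,\qquad p(a)=\frac12\int_{m(a)}\omega .
\]
We write $\cP_g$ for the moduli space of marked Prym forms, $\Per:\cP_g\to\operatorname{Hom}(H,\C)$ for the period map, and $\cP(p)=\Per^{-1}(p)$.
\end{definition}

The map $\Per$ is a submersion (Lemma \ref{l:submersion}). The components of its fibers project to the leaves of the \emph{isoperiodic foliation} of $\OR_g=\cP_g/\Sp(H)$.

\begin{definition}
The \emph{volume} of $p:H\to\C$ is $\vol(p)=\langle\Re p,\Im p\rangle$. If it is positive, the \emph{degree} of $p$ is the integer $\vol(p)/\operatorname{area}(\C/p(H))$ when $p(H)$ is a lattice, and is $\infty$ otherwise.
\end{definition}

\begin{remark}\label{r:degree}
If $p$ is the period of $(X,\sigma,\omega)$, then $\vol(p)$ is the flat area of $X/\sigma$, and $p(H)$ is the group of all periods of $\omega$ on $X$. We can thus speak of the volume and the degree of a Prym form. If the degree $d$ is finite, integration of $\omega$ gives a map $X\to\C/p(H)$ of degree $2d$.
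\end{remark}

\begin{theorem}\label{t:connected}
Let $g\geq3$. If $p$ has positive volume and degree at least two, then $\cP(p)$ is non-empty and connected.
\end{theorem}

\begin{theorem}\label{t:one}
Let $g\geq2$ and let $p$ have degree one. Then $\cP(p)$ is non-empty and projects to a single leaf. It is connected if $g\leq4$. If $g\geq5$, its number of components is
\[
\frac{|\Sp(2g-4,\Z/2\Z)|}{(2g-2)!}>1 .
\]
\end{theorem}

For $g=2$ every period has degree one, so the two theorems cover all cases. Non-emptiness is already contained in the realization theorems of Ghazouani \cite{Gha} and Le Fils \cite{LF}.

\begin{corollary}\label{c:transfer}
The period induces a bijection between the leaves in $\OR_g$ and the $\Sp(H)$-orbits of homomorphisms of positive volume. If $p$ has degree at least two, the monodromy group of the corresponding leaf is the whole stabilizer $\Stab(p)\subset\Sp(H)$.
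\end{corollary}

\begin{theorem}\label{t:closures}
Let $g\geq4$, let $L\subset\OR_g$ be a leaf of volume $V$, and let $\Lambda\subset\C$ be the closure of its group of periods. Then $\overline L$ is the set of Prym forms of volume $V$ whose group of periods is contained in $\Lambda$ and meets every component of $\Lambda$. It is a real analytic suborbifold, and the foliation is ergodic on it for the Lebesgue class.
\end{theorem}

In particular $L$ is closed when $\Lambda$ is a lattice, and dense among the forms of volume $V$ when $\Lambda=\C$. The cases $g=2,3$ are described in Remark \ref{r:low}.

\section{Strategy of the proof of Theorem \ref{t:connected}}

Let $(Y,\alpha)$ be a holomorphic one-form of genus $h$, and let $x,y\in Y$. Glue the point $x$ of $(Y,\alpha)$ to the point $y$ of a second copy $(Y,-\alpha)$, and the point $y$ of the first copy to the point $x$ of the second. This is a \emph{Wirtinger cover}, a nodal double cover whose Prym variety is the Jacobian of $Y$ \cite{Bea}. Replacing the nodes by slits gives a Prym form with the periods of $\alpha$, which we call a \emph{Wirtinger form}.

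As in \cite{CDF}, we move every form towards the boundary of its fiber and then connect the boundary points. Here one boundary divisor is enough.

\begin{theorem}\label{t:wirtinger}
The leaf of every Prym form of degree at least two contains a Wirtinger form.
\end{theorem}

The argument has four steps. The first three prove Theorem \ref{t:wirtinger} by induction on the genus.

\smallskip
\noindent{\bf 1. Degeneration of periodic forms} (Section \ref{s:periodic}). We cut a horizontally periodic surface into planar pieces and rearrange them until a slit appears. The idea of separating the heights of the zeros and modifying the resulting graph of cylinders is taken from \cite{CD}. Our moves are a variant of Rauzy induction for quadratic differentials \cite{BoL}.

\smallskip
\noindent{\bf 2. From a slit to a Wirtinger form} (Section \ref{s:wirtinger}). By induction, a form with a slit can be deformed to a translation surface with several pairs of slits glued by half-turns. Passing one slit through another lowers the number of such pairs. The only obstruction is degree one.

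\smallskip
\noindent{\bf 3. Reduction to periodic forms} (Section \ref{s:wirtinger}). The forms whose leaf contains no Wirtinger form constitute a closed $\GL$-invariant set, to which we apply the theorems of Smillie--Weiss and Eskin--Mirzakhani--Mohammadi. The latter was applied to unions of isoperiodic leaves by Winsor \cite{W2}.

\smallskip
\noindent{\bf 4. Connecting the Wirtinger forms} (Sections \ref{s:two} and \ref{s:main}). In degree at least three this follows from the main theorem of \cite{CDF} in genus $h$. In degree two the fiber in genus $h$ can be disconnected, and we construct the missing monodromy directly.

\section{Preliminary tools}

\subsection{Flat surfaces and the period map}
By a \emph{surface} we mean a compact Riemann surface $S$, possibly disconnected, with a holomorphic quadratic differential whose zeros are isolated and of even order. The square roots of the differential define an unramified double cover $\widehat S\to S$, with an involution $\sigma$ and an anti-invariant one-form $\omega$.

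If $S$ is connected there are two possibilities. Either $\widehat S$ is connected, and we identify $S$ with the Prym form $(\widehat S,\sigma,\omega)$; the genus is then at least two. Or $S$ comes from a translation surface $(Y,\alpha)$, and $\widehat S$ is the disjoint union of $Y_+=(Y,\alpha)$ and $Y_-=(Y,-\alpha)$.

Two surfaces are \emph{equivalent}, written $S\sim S'$, if they are joined by a continuous family along which the cohomology class of $\omega$ is constant. For Prym forms this means that they lie in the same leaf. Let $\cQ\subset\OR_g$ be the open stratum where $\omega$ has simple zeros.

\begin{lemma}\label{l:submersion}
The map $\Per$ is a holomorphic submersion. Every leaf meets $\cQ$ in a non-empty connected set.
\end{lemma}

\begin{proof}
Let $F$ be the space of anti-invariant holomorphic one-forms on $X$. The image of the differential of $\Per$ contains $F$. The induced map from the deformations of $X/\sigma$ to $H^1(X,\C)^-/F=F^*$ is, up to a constant, the transpose of multiplication by $\omega$, from $F$ to the quadratic differentials on $X/\sigma$. This multiplication is injective, so $\Per$ is a submersion.

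Near a zero, $\omega=d(z^{k+1})$. Replace a small disc around it by the disc defined by $d(z^{k+1}+\varepsilon z+\varepsilon')$ with the same developed boundary, and do the symmetric surgery at the image zero. This deformation is isoperiodic, and for $\varepsilon\neq0$ the new zeros are simple. So the complement of $\cQ$ in a leaf is a proper analytic subset.
\end{proof}

For $k=1$ and $\varepsilon=0$ we say that this surgery \emph{moves the zero by $\varepsilon'$}. Note that $\GL$ acts on $\cQ$, permutes its intersections with the leaves, and preserves the degree.

\subsection{Slits and Wirtinger forms}
Let $S'$ be a surface. A pair $(x,y)$ of points of $\widehat S'$ is \emph{admissible} if neither point is a zero and $y\notin\{x,\sigma x\}$. Cut $\widehat S'$ along two segments centered at $x$ and $y$ with the same holonomy $w$, and glue each side of one to the opposite side of the other by a translation. Do the same with their images under $\sigma$. We require the four segments to be embedded, disjoint and free of zeros, which is true for small $w$.

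The quotient by $\sigma$ is a surface $S'\#(x,y)$, and we say that it \emph{has a slit}. The curves surrounding the slits have period zero. Modulo these curves, a cycle on the new cover is a chain in $\widehat S'$ with boundary
\begin{equation}\label{eq:boundary}
k(y-x)+l(\sigma y-\sigma x),\qquad k,l\in\Z .
\end{equation}
Thus changing $w$ is isoperiodic, and we shrink or rotate slits whenever it is convenient. It is also isoperiodic to \emph{slide} the pair, that is, to move it through admissible pairs with $\omega(\dot x)=\omega(\dot y)$.

Suppose that $S'$ comes from a translation surface $Y$. If the two points lie in the same copy $Y_\pm$, the result is again a translation surface. Otherwise we call the pair \emph{twisted}.

\begin{definition}
Let $(Y,\alpha)$ be a connected translation surface and let $x_1,y_1,\dots,x_r,y_r$ be distinct regular points of $Y$, with $r\geq1$. The Prym form obtained by making disjoint slits at the twisted pairs $(x_i,y_i)\in Y_+\times Y_-$ is a \emph{standard form of order $r$}. A standard form of order one is a \emph{Wirtinger form over $(Y,\alpha)$}.
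\end{definition}

A cycle on the cover of a standard form passes from $Y_+$ to $Y_-$ as often as it passes back. When the points move, a passage from $Y_+$ to $Y_-$ through the $i$-th pair contributes $\alpha(\dot x_i)+\alpha(\dot y_i)$ to the derivative of its period, and a passage back contributes the opposite. Hence a motion of the $2r$ points is isoperiodic provided that
\begin{equation}\label{eq:motion}
\alpha(\dot x_i)+\alpha(\dot y_i)\quad\text{does not depend on } i .
\end{equation}

Let $\cY(p)$ be the moduli space of holomorphic one-forms $(Y,\alpha)$ of genus $h$ with a symplectic isomorphism $H\to H_1(Y,\Z)$ for which the period homomorphism is $p$.

\begin{lemma}\label{l:wirtinger}
\begin{enumerate}
\item If $X$ is a Wirtinger form over $(Y,\alpha)$, there is a natural symplectic isomorphism $H_1(Y,\Z)\to H^-(X)$ which preserves periods.
\item The marked Wirtinger forms over the points of one component of $\cY(p)$ lie in one component of $\cP(p)$.
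\item The Wirtinger forms in $\cQ$ form an open $\GL$-invariant set.
\end{enumerate}
\end{lemma}

\begin{proof}
One slit of $X$ is a closed curve $c$ made of two saddle connections, and the boundary of $Y_+$ in $X$ is $c-\sigma c$. Hence $c$ and $\sigma c$ are homologous.

Represent a class of $H_1(Y,\Z)$ by a cycle $a$ avoiding the slits, and send it to $a_+-a_-$, where $a_\pm$ is the copy of $a$ in $Y_\pm$. By the previous paragraph this is well defined. It is symplectic, hence bijective by unimodularity, and $\frac12\int_{a_+-a_-}\omega=\int_a\alpha$. This proves (1). The set of choices of $(x,y,w)$ on a given $Y$ is connected, and these choices can be made continuously along a path in $\cY(p)$. This gives (2).

Every anti-invariant form has period zero on $c$. So on nearby surfaces of $\cQ$ the two saddle connections still have equal holonomy, and still make angles $2\pi$. Undoing the slit gives a connected translation surface. This proves openness, and invariance is clear.
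\end{proof}

\subsection{Carrying a slit along a deformation}
We will use the following remark twice. Given two regular points on translation surfaces, for all but countably many directions the rays issued from them avoid the zeros and are dense in their components.

\begin{lemma}\label{l:carry}
Let $(x,y)$ be an admissible pair for $S'$. Let $S''$ be obtained from $S'$ by replacing each component which is a Prym form by an equivalent one. Then $S'\#(x,y)\sim S''\#(x',y')$ for some admissible pair $(x',y')$. The points $x',y'$ can be taken outside any given finite union of segments.
\end{lemma}

\begin{proof}
For each Prym component of $S'$, lift its leaf to the bundle of Prym forms over Teichm\"uller space and take a connected component of the lift. Let $B$ be the product of these manifolds. It carries a holomorphic family $\mathcal X\to B$ of covers $X_t$, with constant translation components, in which both $\widehat S'$ and $\widehat S''$ occur.

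On a Prym component, the branches of the function $z\mapsto\frac12\int_{\sigma z}^z\omega$ differ by half-periods, which are constant on $B$. Let $\Omega$ be its differential. On the constant components let $\Omega=\omega$. Then $\Omega$ is a closed holomorphic one-form on $\mathcal X$ which restricts to $\omega$ on the fibers, and $\sigma^*\Omega=-\Omega$.

Let $M$ be the manifold of triples $(t,x,y)$ where $x,y\in X_t$ are not both zeros. The closed form $\Theta=\Omega(y)-\Omega(x)$ defines a regular foliation of $M$ whose leaves map submersively to $B$. Let $N$ be the leaf through the initial triple. By Stokes' theorem, the period of a chain with boundary \eqref{eq:boundary} has differential $(k-l)\Theta$. So a path of admissible triples in $N$ gives an isoperiodic family of surfaces with a slit.

The diagonal $\{x=y\}$ is a union of leaves, so it is disjoint from $N$. In a fiber of $M\to B$, the form $\Theta$ does not vanish identically on a curve $\{y=\sigma x\}$, nor on a curve where $x$ or $y$ is constant. Therefore the non-admissible triples form an analytic subset of $N$ which is discrete in each fiber of $N\to B$. Its complement is connected and dense in each fiber. It remains to prove that $N\to B$ is onto.

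The image is open. Let $t_0$ be in its closure. Trivialize $\mathcal X$ smoothly over a ball $U$ centered at $t_0$, and write $\Omega=\omega_{t_0}+du$ with $u(t_0,\cdot)=0$. Using a primitive of $\Omega$ as a fiber coordinate, we can arrange that $u=0$ on $U\times D$, where $D$ is a flat disc of radius $3\varepsilon$ without zeros in the component containing $x$. Shrink $U$ so that $|u|<\varepsilon$.

Take an admissible $(t,x,y)\in N$ with $t\in U$. Moving both points in a generic direction, we may assume that $x$ is within distance $\varepsilon$ of the center of $D$. Let $t_s$ go from $t$ to $t_0$ in $U$, keep $y$ fixed, and translate $x$ by $u(t_s,y)-u(t,y)$. The point $x$ stays in $D$, and $\Theta$ vanishes on this path. So $t_0$ is in the image, and $N\to B$ is onto. For the last assertion, slide the final pair slightly in a generic direction.
\end{proof}

\subsection{Results from the literature}

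\begin{theorem}[Haupt \cite{Hau}, McMullen \cite{McM}, Calsamiglia--Deroin--Francaviglia \cite{CDF}]\label{t:cdf}
Let $h\geq2$ and let $p$ have positive volume and degree at least two. Then $\cY(p)$ is non-empty. It is connected if $h=2$ or if the degree is at least three.
\end{theorem}

A surface is \emph{horizontally periodic} if it is a union of horizontal cylinders and saddle connections. The period coordinates on $\cQ$ take values in the anti-invariant part of the cohomology of $X$ relative to the zeros.

\begin{theorem}[Smillie--Weiss \cite{SW}, Eskin--Mirzakhani--Mohammadi \cite{EMM}]\label{t:orbit}
The closure in $\cQ$ of a $\GL$-orbit contains a horizontally periodic surface. In period coordinates it is locally a finite union of complexifications of real linear subspaces.
\end{theorem}

\section{Degeneration of horizontally periodic forms}\label{s:periodic}

\begin{proposition}\label{p:slit}
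Every horizontally periodic $S\in\cQ$ is equivalent to a surface with a slit.
\end{proposition}

\subsection{Decompositions into blocks}
Consider a compact connected planar translation surface whose boundary components, called its \emph{circles}, are closed horizontal geodesics without zeros. A circle is a \emph{top} if the surface lies below it, and a \emph{bottom} otherwise. The tops and the bottoms have the same total length. Changing the sign of the form exchanges the two sides. The imaginary part of the form is exact, and we call its primitives \emph{height functions}.

\begin{definition}
Such a surface is a \emph{block} if it has at least three circles, and some height function is positive on all tops and negative on all bottoms. A \emph{decomposition} of $S\in\cQ$ is a finite family of disjoint closed horizontal geodesics cutting $S$ into blocks.
\end{definition}

\begin{lemma}\label{l:blocks}
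Every horizontally periodic $S\in\cQ$ is equivalent to a surface with a decomposition.
\end{lemma}

\begin{proof}
Let $A\subset\widehat S$ be the set of points at vertical distance at most $\delta$ from the horizontal saddle connections, with $\delta$ small. The signed vertical distance is a primitive $\eta:A\to[-\delta,\delta]$ of $\Im\omega$, and $\eta\circ\sigma=-\eta$. Move the zeros by small generic imaginary amounts. Then $\eta$ becomes a Morse function whose critical points are saddles with distinct non-zero values.

Cut $\widehat S$ along $\partial A$ and along a symmetric set of regular levels which contains $0$ and separates the critical values. The pieces are annuli and pairs of pants. The involution $\sigma$ preserves no piece of $A$, as it changes the sign of $\eta$. It preserves no horizontal annulus or closed geodesic, as it has no fixed points. So $S$ is cut into annuli and pairs of pants as well. Each pair of pants is a block, for the height function vanishing at its zero. Finally, absorb the annuli into adjacent blocks.
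\end{proof}

Attaching half-infinite cylinders to a block $P$ gives a sphere with a meromorphic form with simple poles. A \emph{model} for $P$ is any sphere with a meromorphic form that has simple zeros, and simple poles with the same list of residues. Note that every non-empty list of tops and bottoms with equal total lengths occurs on some sphere with simple zeros.

\begin{lemma}\label{l:replace}
Let $P$ be a block of a decomposition of $S$, let $Q$ be a model for $P$, and let $K\subset Q$ be compact. Then $S$ is equivalent to a surface in which $P$ is replaced by a block cut from a vertical compression of $Q$. This block contains the image of $K$, its tops are higher than this image, and its bottoms are lower.
\end{lemma}

\begin{proof}
Let $Q_0$ be the model containing $P$, let $\eta$ be a height function as in the definition of a block, and let $t_i$ be its value on the $i$-th circle.

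Suppose that $(Q_s,\eta_s)$ is a continuous family of models with height functions, starting at $(Q_0,\eta)$, such that the maximal half-cylinder at the $i$-th pole always contains a circle of height $t_i$. Cut $Q_s$ along these circles. We can choose points $b_i(s)$ on them continuously so that the integrals from $b_1(s)$ to $b_i(s)$ are constant: their imaginary parts are constant already, and their real parts are adjusted by moving the points along the circles. Glue the resulting block in place of $P$, using these points as origins. This deformation of $S$ is isoperiodic.

We build such a family in two stages. First compress $Q_0$ vertically by a factor $s$ decreasing from $1$ to a small $\varepsilon>0$, with height function $s\eta$. If the $i$-th circle is a top, its half-cylinder begins at a height $t_i'<t_i$. Since $t_i>0$ we have $st_i'<t_i$, as required. Bottoms are symmetric.

Next, a model is determined by the positions of its poles. So the models are parametrized by the complement of a proper analytic subset in a configuration space of $\Pone$, which is connected. Choose a path from $Q_0$ to $Q$, extend $\eta$ continuously along it, and compress the whole path by the factor $\varepsilon$. If $\varepsilon$ is small enough, all the zeros along the path, and the points of $K$, have heights of absolute value less than $\min|t_i|$. The compressed path is the second stage.
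\end{proof}

A circle of a block $P$ is \emph{external} if it is glued to another block, and \emph{internal} if it is glued to another circle of $P$. We write $\ell$ for the length of a circle.

\begin{lemma}\label{l:move}
Let $e$ and $a$ be circles on opposite sides of a block $P$ in a decomposition of $S$.
\begin{enumerate}
\item If $\ell(a)=\ell(e)$, then $S$ is equivalent to a surface with a slit.
\item If $\ell(a)<\ell(e)$ and $e$ is external, then an equivalent surface has a decomposition with fewer blocks, or a decomposition with as many blocks, one of which has fewer circles than $P$.
\item Suppose that $\ell(a)<\ell(e)$ and that $e$ is glued to a circle $\bar e$ on the same side of $P$. Then, in an equivalent surface, $P$ is replaced by a block in which $a$ has changed side and the pair $e,\bar e$ has length $\ell(e)-\ell(a)$. The other lengths and sides, and the gluing pattern, are unchanged.
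\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $e$ is a top.

For (1), the remaining tops and bottoms have equal total lengths, so they occur on a sphere. Join this sphere by a slit to an infinite cylinder of circumference $\ell(e)$. The result is a model for $P$. Apply Lemma \ref{l:replace} with $K$ equal to the slit.

Now let $\ell(a)<\ell(e)$. Suppose first that $P$ has three circles. Then $e$ is its only top and is strictly longer than the other circles, so it is external. The union of $P$ and the adjacent block along $e$ is a block, which gives the first alternative of (2).

Suppose that $P$ has at least four circles. Take a pair of pants with top $e$ and bottoms $a$ and $e'$, where $\ell(e')=\ell(e)-\ell(a)$. Glue it along $e'$ to a planar surface whose circles are $e'$, as a top, and the circles of $P$ other than $e$ and $a$. This produces a model for $P$. Apply Lemma \ref{l:replace} with $K=e'$. The new block is cut by $e'$ into a pair of pants $\Pi$ and a surface $P'$. The latter is a block, for a height function vanishing just below $e'$, and it has one circle fewer than $P$.

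In $\Pi$ both $a$ and $e'$ are lower than $e$. Hence attaching $\Pi$ to a block along $e$ gives a block, in which the circle glued to $e$ is replaced by $a$ and $e'$ on the same side. So we cut along $e'$ and stop cutting along $e$. If $e$ is external, $\Pi$ is absorbed by another block and we obtain (2). If $e$ is glued to $\bar e$, then $\Pi$ is attached to $P'$ along $\bar e$ and we obtain (3).
\end{proof}

\subsection{Proof of Proposition \ref{p:slit}}
Suppose that no surface equivalent to $S$ has a slit. By Lemma \ref{l:move}(1), a top and a bottom of a block never have the same length. In particular, internal circles are glued in pairs on the same side.

Among the decompositions of surfaces equivalent to $S$, consider those with the fewest blocks. Among all their blocks, let $P$ be one with the fewest circles. We make two observations, valid for every such minimal choice.

\emph{The external circles of $P$ are all on one side.} Otherwise take one on each side and apply Lemma \ref{l:move}(2), with $e$ the longer of the two. This contradicts minimality.

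\emph{The internal circles of $P$ are all on one side.} Otherwise take one on each side and apply Lemma \ref{l:move}(3), with $e$ the longer of the two. The shorter one is then opposite to the circle to which it is glued, which is excluded.

Both sides of $P$ are non-empty. We may therefore assume that all the tops are external and all the bottoms are internal. Let $c$ be a top and $e$ a bottom. By Lemma \ref{l:move}(2) and minimality, $\ell(c)<\ell(e)$. As the total lengths of the two sides agree, there is a second top. Lemma \ref{l:move}(3) now moves $c$ to the bottom side without changing the numbers of blocks and circles. The new block is minimal and has external circles on both sides, a contradiction. \qed

\section{Degenerating to a Wirtinger form}\label{s:wirtinger}

\subsection{From standard forms to Wirtinger forms}

\begin{proposition}\label{p:order}
A standard form of degree at least two is equivalent to a Wirtinger form.
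\end{proposition}

\begin{proof}
Choose an equivalent standard form of minimal order $r$, built from $(Y,\alpha)$, and suppose that $r\geq2$. We will show that the degree is one.

Let $Y^\circ$ be the complement of the zeros. Let $T$ be the leaf through $(x_r,y_r)$ of the foliation $\alpha(\dot x)+\alpha(\dot y)=0$ of $Y^\circ\times Y^\circ$. It is a connected Riemann surface. Its projection to the first factor is open, and is dense by the remark preceding Lemma \ref{l:carry}. By \eqref{eq:motion} we can move the last pair freely in $T$, away from the discrete set where two of the $2r$ points coincide.

\smallskip
\emph{Claim. If $(x_1,y)\in T$, then $y=y_1$. This also holds after any motion satisfying \eqref{eq:motion}.}

Suppose that $y\neq y_1$. For small $t$ we can replace $x_1,y_1,y$ by $x_1+t,y_1-t,y-t$. So we may assume that $y$ differs from all the points of the first $r-1$ pairs. Move the last pair to $(x_1+u,y-u)$, with $u$ small. Take the first $r-1$ pairs of slits much shorter than $|u|$, the first one being transverse to $u$, and let $S'$ be the standard form which they define. Our surface is obtained from $S'$ by a slit at a pair in $Y_+\times Y_-$.

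Slide this pair in $\widehat S'$ by the vector $-2u$. The first point crosses the slit at $x_1$ and enters $Y_-$. The second point stays near $y$ in $Y_-$. The pair is no longer twisted, so its slit can be made part of the translation surface. We obtain a standard form of order $r-1$. This contradiction proves the claim.

\smallskip
Suppose that $\alpha$ has zeros. Take a shortest segment from a zero $z$ to $y_1$, and let $v$ be its holonomy. Translating all the $y_i$ by one small generic vector, we may assume that the direction of $v$ is generic. Then the segment of holonomy $v$ issued from $x_1$ contains no zero. Moreover, a second segment of holonomy $v$ issued from $z$ meets no further zero and ends at a point $y'\neq y_1$. These conditions are open. After a small motion of the first pair, we may thus also assume that $x_1$ is in the projection of $T$. By the claim, $(x_1,y_1)\in T$.

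Starting from $(x_1,y_1)$, move the second point along the first segment almost to $z$, turn it around $z$ until it reaches the second segment, and move it out to $y'$. To stay in $T$, the first point travels along its segment, makes full turns around a regular point, and returns to $x_1$. Hence $(x_1,y')\in T$, contradicting the claim.

So $Y$ is a torus $\C/\Lambda$, and $T=\{x+y=x_r+y_r\}$. By the claim, applied to any two pairs, all the sums $x_i+y_i$ are equal. Choose the origin so that they vanish. The maps $z\mapsto z$ on $Y_+$ and $z\mapsto-z$ on $Y_-$ then agree along the slits. They define a map of degree two from the cover to $\C/\Lambda$ which pulls $dz$ back to $\omega$. The group of periods of $\omega$ is therefore $\Lambda$, and the degree is one by Remark \ref{r:degree}.
\end{proof}

\subsection{Proof of Theorem \ref{t:wirtinger}}
We prove the theorem together with the following statement, by induction on $g$:
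\begin{equation}\tag{$*$}\label{eq:star}
\text{every Prym form of genus $g$ is equivalent to a standard form.}
\end{equation}
There are no Prym forms of genus less than two. Let $g\geq2$ and assume \eqref{eq:star} in smaller genus.

\smallskip
\emph{Step 1: horizontally periodic forms.} Let $S\in\cQ$ be horizontally periodic. By Proposition \ref{p:slit}, $S\sim S'\#(x,y)$. Either $S'$ is connected of genus $g-1$, or it has two components whose genera are positive and add up to $g$. By induction and Lemma \ref{l:carry}, we may assume that each component of $S'$ is a translation surface or a standard form, and that $x$ and $y$ avoid the existing slits.

Thus $S$ is equivalent to a surface obtained from one or two translation surfaces by disjoint slits. If there are two, change the sign of one of the forms if necessary, so that the pair joining them is not twisted. Making the untwisted slit first, if there is one, we see that the surface is a standard form. By Proposition \ref{p:order}, $S$ is equivalent to a Wirtinger form or has degree one.

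\smallskip
\emph{Step 2: forms of degree at least two.} Let $\mathcal U\subset\cQ$ be the set of forms which are equivalent to a Wirtinger form. The zeros of a Wirtinger form can be made simple away from its slits. So Lemmas \ref{l:submersion} and \ref{l:wirtinger}(3) show that $\mathcal U$ is open and $\GL$-invariant.

Let $S\in\cQ\setminus\mathcal U$. We must show that $S$ has degree one. Its orbit closure $\mathcal N$ is disjoint from $\mathcal U$. By Step 1, the horizontally periodic surfaces in $\mathcal N$ have degree one. By Theorem \ref{t:orbit} there is such a surface $S_0$, and near $S_0$ the set $\mathcal N$ is a finite union of subspaces through $S_0$. One of them, say $W\otimes\C$ with $W$ real, contains a point $S_1$ of the orbit of $S$.

Mark these surfaces continuously. Let $p_0$ be the period of $S_0$, and let $\overline W\subset\operatorname{Hom}(H,\R)$ be the image of $W$. It contains $\Re p_0$ and $\Im p_0$. For small $w\in W$ the surface $S_0+w$ belongs to $\mathcal N$. It is horizontally periodic, since a real deformation keeps the horizontal saddle connections horizontal. Hence its period $p_0+\overline w$ has discrete image, and so $\Re p_0+\overline w$ lies in a rational plane of $\operatorname{Hom}(H,\R)$.

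An open subset of $\overline W$ is thus covered by countably many planes, which forces $\dim\overline W=2$. The period of $S_1$ is then the image of $p_0$ under an element of $\GL$. So $S_1$ and $S$ have degree one. As every leaf meets $\cQ$, this proves the theorem in genus $g$.

\smallskip
\emph{Step 3: forms of degree one.} A form of degree one in $\cQ$ covers a torus, so it is horizontally periodic after a rotation. Rotations preserve equivalence and standard forms. By Step 1 the form is equivalent to a standard form. Together with Step 2, this proves \eqref{eq:star}. \qed

\section{Periods of degree two}\label{s:two}

In this section $h\geq2$, the homomorphism $p$ has degree two, $E=\C/p(H)$ and $K=\ker p$.

The forms in $\cY(p)$ are double covers of $(E,dz)$. A double cover of $E$ of genus $h$ is given by a line bundle $\mathcal L$ of degree $h-1$ and a reduced divisor in $|\mathcal L^2|$. These data form a connected space. This has three consequences. First, $\Stab(p)$ acts transitively on the components of $\cY(p)$. Second, as $\cY(p)$ is non-empty, every such cover has period $p$ for a suitable marking. Third, all homomorphisms of degree two with image $p(H)$ lie in one $\Sp(H)$-orbit. So there is a symplectic basis such that
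\begin{equation}\label{eq:normal}
p(a_1)=p(a_2),\qquad p(b_1)=p(b_2),\qquad p(a_i)=p(b_i)=0\quad(i\geq3).
\end{equation}

\subsection{Generators of the stabilizer}
For $v,\lambda\in H$ with $\langle v,\lambda\rangle=0$, consider the transvection and the Eichler transformation
\[
T_v(u)=u+\langle u,v\rangle v,\qquad
E_{v,\lambda}(u)=u+\langle u,v\rangle\lambda+\langle u,\lambda\rangle v .
\]
They are symplectic, they fix $p$ when $v,\lambda\in K$, and
\begin{equation}\label{eq:eichler}
T_{v+\lambda}=T_vT_\lambda E_{v,\lambda}.
\end{equation}
The next lemma is a case of Eichler's classical reduction.

\begin{lemma}\label{l:generators}
\begin{enumerate}
\item The group $\Stab(p)$ is generated by the $T_v$ with $v\in K$.
\item Suppose that $a,b\in K$ satisfy $\langle a,b\rangle=1$, and put $K'=K\cap a^\perp\cap b^\perp$. Then $\Stab(p)$ is generated by $T_a$, $T_b$ and the $E_{a,\lambda}$ with $\lambda\in K'$.
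\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $h$. For $h=2$, by \eqref{eq:normal}, $K$ has basis $e=a_1-a_2$, $f=b_1-b_2$, with $\langle e,f\rangle=2$. So (2) is empty. An element $\varphi\in\Stab(p)$ preserves $K^\perp$ and satisfies $(\varphi-1)H\subset K$. It is therefore the identity on $K^\perp$, and is determined by its restriction to $K$. Since $a_1+a_2\in K^\perp$, we have $(\varphi-1)e=2(\varphi-1)a_1\in2K$, and likewise for $f$. So this restriction lies in the level two subgroup of $\operatorname{SL}_2(\Z)$. That subgroup is generated by the restrictions of $T_e$ and $T_f$ and by $-1$, and $T_{e+f}T_fT_e=-1$ on $K$. This proves (1).

Let $h\geq3$. A pair $a,b$ as in (2) exists by \eqref{eq:normal}, so (2) implies (1) by \eqref{eq:eichler}. Let $G$ be the group generated by the elements listed in (2), and let $H'=a^\perp\cap b^\perp$. The group $G$ contains $\operatorname{SL}(\Z a\oplus\Z b)$, and hence the $E_{b,\lambda}$ with $\lambda\in K'$. As $E_{b,\lambda}(a)=a+\lambda$, it contains $T_{a+\lambda}$, and then $T_\lambda$ by \eqref{eq:eichler}. By induction it contains the stabilizer of $p|_{H'}$ in $\Sp(H')$.

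Let $\varphi\in\Stab(p)$. We compose it on the left with elements of $G$. Using $\operatorname{SL}(\Z a\oplus\Z b)$, we get $\varphi(a)=sa+\lambda$ with $\lambda\in K'$. Let $\mu$ be the $K'$-component of $\varphi(b)$. Since $\langle\varphi(a),\varphi(b)\rangle=1$, the integers $s$ and $\langle\lambda,\mu\rangle$ are coprime. They are the coefficients of $a$ and $b$ in $E_{b,\mu}\varphi(a)$. Using $\operatorname{SL}(\Z a\oplus\Z b)$ again, we get $\varphi(a)=a+\lambda'$, and $E_{b,-\lambda'}$ then gives $\varphi(a)=a$.

Now $\varphi(b)=b+s'a+\lambda''$ with $\lambda''\in K'$. After composing with $E_{a,\lambda''}$ and a power of $T_a$, the map $\varphi$ fixes $b$ as well. It then lies in the stabilizer of $p|_{H'}$, hence in $G$.
\end{proof}

\subsection{Realizing the generators by loops}

\begin{proposition}\label{p:two}
If $h\geq3$ and $p$ has degree two, then $\cP(p)$ is connected.
\end{proposition}

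\begin{proof}
By Theorem \ref{t:wirtinger} and Lemma \ref{l:wirtinger}, $\Stab(p)$ acts transitively on the components of $\cP(p)$. So it suffices to find one point of $\cP(p)$ for which the monodromy group $\Gamma$ of the loops in its leaf is all of $\Stab(p)$.

Let $\pi:Y'\to E$ be a double cover of genus $h-1$, with branch set $B\subset E$. Choose $x_1,y_1\in Y'$ generic and put $c=\pi(x_1)+\pi(y_1)$. Let $S'$ be the Wirtinger form over $(Y',\pi^*dz)$ with short slits at $x_1$ and $y_1$. The slits project to segments $I$ and $c-I$ of $E$. By genericity the sets $B$, $c-B$, $I$ and $c-I$ are pairwise disjoint. On $X'=\widehat S'$ we have $\omega=f^*dz$, where
\[
f=\pi\ \text{ on }Y'_+,\qquad f=c-\pi\ \text{ on }Y'_- .
\]

Let $x\in Y'_+$ be close to $x_1$ and off the slit, and let $y\in Y'_+$ be the other point of its $\pi$-fiber. The surface $S=S'\#(x,y)$ is a Wirtinger form over the translation surface $Y=Y'\#(x,y)$. The latter is a double cover of $E$ of genus $h$, branched over $B$ and over the ends of the image $J$ of the new slit. We mark it so that its period is $p$, and identify $H=H_1(Y,\Z)=H^-(\widehat S)$.

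Let $a$ be the class of the preimage of $J$ in $Y$. Let $b$ be the class of the preimage of an embedded arc from an end of $J$ to a point of $B$, with interior disjoint from $J\cup B$. Then $a,b\in K$, and $\langle a,b\rangle=1$ for suitable orientations. Exchanging the two ends of either arc by a half-twist gives a loop of double covers of $E$ whose monodromy is the Dehn twist along its preimage. By Lemma \ref{l:wirtinger}(2), $T_a$ and $T_b$ belong to $\Gamma$.

We have natural identifications
\[
a^\perp\cap b^\perp=a^\perp/\Z a=H_1(Y',\Z)=H^-(X'),
\]
under which $K'=\ker\pi_*$. Fix $\lambda\in K'$. We will realize $E_{a,\lambda}$ by sliding the pair $(x,y)$ in the fixed surface $X'$. Note that a path in $E$ starting at $f(x)$ gives such a slide, by lifting it from $x$ and from $y$, if it avoids the critical values of $f$ and the four solutions of $2z=c$.

First follow a short path which crosses $I$ once. It takes $x$ through the slit to a point $x'\in Y'_-$, and takes $y$ to a point $y'\in Y'_+$.

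Represent $\lambda$ by a loop in $Y'$ based at $y'$. Its projection is null-homotopic in $E$, because $\pi_1(E)$ is abelian. So in $E\setminus B$ this projection is homotopic to a product of loops, each of which follows a path to a small circle around a point of $B$, turns around the circle, and comes back along the same path. Choose these paths and small discs disjoint from $c-B$, $I$ and $c-I$, and away from the four exceptional points. Slide along this product. The point $y'$ describes a loop of class $\lambda$ in $Y'_+$. The map $f$ is unbranched over $B$ on $Y'_-$, so $x'$ describes a null-homotopic loop. Finally, return to $(x,y)$ along the short path.

Let $\varphi\in\Gamma$ be the monodromy of this loop. It fixes $a$. It acts trivially on $a^\perp/\Z a$, since $X'$ has not moved. The class $b$ equals $(1-\sigma)\beta$, where $\beta$ is a path in $X'$ between $x$ and $y$, closed up through the slit. Along the loop, $\beta$ changes by the difference of the loops described by its two ends. Hence $\varphi(b)=b\pm\lambda$ modulo $a$. A symplectic map with these three properties has the form $E_{a,\mp\lambda}T_a^n$. So $E_{a,\lambda}\in\Gamma$, and $\Gamma=\Stab(p)$ by Lemma \ref{l:generators}.
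\end{proof}

\section{Proof of Theorem \ref{t:one}}

Let $p$ have degree one, and put $E=\C/p(H)$ and $K=\ker p$. The two coordinates of $p$ in a positive basis of $p(H)$ have symplectic product one. Hence $K$ is unimodular of rank $2g-4$, and $p$ identifies $K^\perp$ with $H_1(E,\Z)$. We write $\Pone=E/\pm1$, and call \emph{corners} the images of the four points of order at most two.

Let $(X,\sigma,\omega)$ have period $p$. By Remark \ref{r:degree} there is a double cover $f:X\to E$ with $f^*dz=\omega$. After a translation, $f\circ\sigma=-f$. The covering involution $\tau$ of $f$ commutes with $\sigma$. The map $f$ is unramified over the points of order at most two, since a ramification point there would be fixed by $\sigma$. The two preimages of such a point are exchanged by $\sigma$ and by $\tau$, so they are fixed by $\sigma\tau$. It follows that $D=X/\sigma\tau$ is a double cover of $\Pone$, unbranched at the corners and branched at $2g-2$ other points, and that
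\[
X=E\times_{\Pone}D .
\]
Conversely, any such $D$ gives a Prym form, where $\sigma$ is the product of the two covering involutions and $\omega=dz$.

The transfer maps send $H_1(E,\Z)$ and $H_1(D,\Z)$ to orthogonal submodules of $H^-(X)$ and double the intersection forms. By unimodularity, $H^-(X)=H_1(E,\Z)\oplus H_1(D,\Z)$. The period is given by $dz$ on the first factor and vanishes on the second. A marking with period $p$ is therefore the same thing as a symplectic isomorphism $K\to H_1(D,\Z)$.

Let $\mathcal D$ be the space of covers $D\to\Pone$ as above, with such an isomorphism. We have obtained a continuous surjection $\mathcal D\to\cP(p)$. In particular $\cP(p)$ is non-empty. It projects to a single leaf, because the configuration space of $2g-2$ points in the complement of the corners is connected.

The curve $D$ has genus $\gamma=g-2$. If $\gamma=0$ there is no marking to choose. If $\gamma=1$, the half-twists of the branch points generate $\operatorname{SL}_2(\Z)$. In both cases $\mathcal D$ is connected.

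For $\gamma\geq2$, let $\mathcal H_\gamma$ be the space of hyperelliptic curves of genus $\gamma$ with a symplectic marking of their homology. The forgetful map $\mathcal D\to\mathcal H_\gamma$ is open and surjective. Its fibers are connected, being parametrized by Zariski open subsets of $\operatorname{PGL}_2(\C)$. It factors continuously through $\cP(p)$, since $D=X/\sigma\tau$. So $\cP(p)$ has as many components as $\mathcal H_\gamma$.

By A'Campo's theorem \cite{AC}, the monodromy group of hyperelliptic curves contains the level two subgroup of $\Sp(2\gamma,\Z)$, with quotient the symmetric group on $2\gamma+2$ letters. Hence $\mathcal H_\gamma$ has $|\Sp(2\gamma,\Z/2\Z)|/(2\gamma+2)!$ components. This number is one for $\gamma=2$, and is greater than one for $\gamma\geq3$. \qed

\section{Proofs of the main theorems}\label{s:main}

\begin{proof}[Proof of Theorem \ref{t:connected}]
By Theorem \ref{t:cdf} the space $\cY(p)$ is non-empty, so $\cP(p)$ contains Wirtinger forms. By Theorem \ref{t:wirtinger} and Lemma \ref{l:wirtinger}(1), every component of $\cP(p)$ contains a marked Wirtinger form over a point of $\cY(p)$. If $h=2$ or the degree is at least three, $\cY(p)$ is connected, and Lemma \ref{l:wirtinger}(2) concludes. The remaining case is Proposition \ref{p:two}.
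\end{proof}

\begin{proof}[Proof of Corollary \ref{c:transfer}]
By Theorems \ref{t:connected} and \ref{t:one}, each $\cP(p)$ with $\vol(p)>0$ projects onto exactly one leaf. Two fibers project onto the same leaf if and only if their periods lie in the same $\Sp(H)$-orbit. When $\cP(p)$ is connected, a path from a point to its image under $\varphi\in\Stab(p)$ projects to a loop of the leaf whose monodromy is $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:closures}]
We follow the transfer principle of \cite{CDF}. Let $p$ be a period of $L$, and let $Z$ be the closure of its $\Sp(H)$-orbit. As $h\geq3$, Kapovich's theorem (\cite{Kap}, see also \cite{CDF,W3}) says that $Z$ is the set of homomorphisms of volume $V$ whose image is contained in $\Lambda$ and meets every component of $\Lambda$. It is a real analytic submanifold, and $\Sp(H)$ acts ergodically on it for the Lebesgue class \cite{CDF}.

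By Corollary \ref{c:transfer}, the preimage of $L$ in $\cP_g$ is $\Per^{-1}(\Sp(H)\cdot p)$. Since $\Per$ is a submersion, the closure of this set is $\Per^{-1}(Z)$, which is a real analytic suborbifold. This describes $\overline L$.

By the same corollary, a measurable union of leaves in $\overline L$ lifts to $\Per^{-1}(A)$, for an invariant measurable set $A\subset Z$. Either $A$ or its complement is null, and the preimage of a null set under a submersion is null. So the foliation is ergodic on $\overline L$.
\end{proof}

\begin{remark}\label{r:low}
For $g=2$ the $\Sp(H)$-orbits are discrete, so all leaves are closed. For $g=3$ the same proof applies, with the list of orbit closures given in \cite{CDF} for genus two. The statement of Theorem \ref{t:closures} then holds with one more possibility. If the periods are not discrete and $\omega$ is an eigenform for real multiplication on the Prym variety by a quadratic order, then $\overline L$ is the locus of eigenforms of volume $V$ for that order.
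\end{remark}

\begin{thebibliography}{99}

\bibitem{AC} N. A'Campo, \emph{Tresses, monodromie et le groupe symplectique}, Comment. Math. Helv. 54 (1979).

\bibitem{ACD} L. Arzhakova, G. Calsamiglia and B. Deroin, \emph{Isoperiodic meromorphic forms with at least three simple poles}, arXiv:2508.00099.

\bibitem{Bea} A. Beauville, \emph{Prym varieties and the Schottky problem}, Invent. Math. 41 (1977).

\bibitem{BL} C. Birkenhake and H. Lange, \emph{Complex abelian varieties}, second edition, Springer, 2004.

\bibitem{BoL} C. Boissy and E. Lanneau, \emph{Dynamics and geometry of the Rauzy--Veech induction for quadratic differentials}, Ergodic Theory Dynam. Systems 29 (2009).

\bibitem{CD} G. Calsamiglia and B. Deroin, \emph{Isoperiodic meromorphic forms: two simple poles}, Groups Geom. Dyn. 20 (2026).

\bibitem{CDF} G. Calsamiglia, B. Deroin and S. Francaviglia, \emph{A transfer principle: from periods to isoperiodic foliations}, Geom. Funct. Anal. 33 (2023).

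\bibitem{CW} J. Chaika and B. Weiss, \emph{On the ergodic theory of the real Rel foliation}, Forum Math. Pi 12 (2024).

\bibitem{EMM} A. Eskin, M. Mirzakhani and A. Mohammadi, \emph{Isolation, equidistribution, and orbit closures for the $\operatorname{SL}(2,\R)$ action on moduli space}, Ann. of Math. 182 (2015).

\bibitem{Gha} S. Ghazouani, \emph{Mapping class group dynamics and the holonomy of branched affine structures}, Math. Z. 289 (2018).

\bibitem{Ham} U. Hamenst\"adt, \emph{Ergodicity of the absolute period foliation}, Israel J. Math. 225 (2018).

\bibitem{Hau} O. Haupt, \emph{Ein Satz \"uber die Abelschen Integrale 1. Gattung}, Math. Z. 6 (1920).

\bibitem{Kap} M. Kapovich, \emph{Periods of abelian differentials and dynamics}, Contemp. Math. 744 (2020).

\bibitem{LF} T. Le Fils, \emph{Holonomy of complex projective structures on surfaces with prescribed branch data}, J. Topol. 16 (2023).

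\bibitem{McM} C. T. McMullen, \emph{Moduli spaces of isoperiodic forms on Riemann surfaces}, Duke Math. J. 163 (2014).

\bibitem{SW} J. Smillie and B. Weiss, \emph{Minimal sets for flows on moduli space}, Israel J. Math. 142 (2004).

\bibitem{W1} K. Winsor, \emph{Dynamics of the absolute period foliation of a stratum of holomorphic 1-forms}, arXiv:2109.12669.

\bibitem{W2} K. Winsor, \emph{Saturated orbit closures in the Hodge bundle}, Int. Math. Res. Not. IMRN.

\bibitem{W3} K. Winsor, \emph{Isoperiodic forms and invariant subvarieties of connected strata}, arXiv:2606.01587.

\bibitem{Ygo} F. Ygouf, \emph{Isoperiodic dynamics in rank 1 affine invariant orbifolds}, arXiv:2101.01436.

\end{thebibliography}

\end{document}
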